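\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Vis}{\mathord{\it Vis}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inter}{int}

\title{A Short Proof That Constrained Generalized\\ Delaunay Graphs Are Plane Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bose, De Carufel and van Renssen proved that, for every convex shape $C$, the constrained Delaunay graph defined by the homothets of $C$ is a plane spanner of the visibility graph. Their proof verifies the hypotheses of a general theorem on graphs with the diamond property. We give a direct, self-contained proof. We slide an empty homothet along the segment between two vertices, and whenever a vertex on the opposite side of the segment blocks it, we shrink it and change sides. This gives a spanning ratio of at most six times the perimeter of $C$ divided by its width, which is never more than the previous bound, whether or not the graph is a triangulation. The known bound of $\sqrt{2}\,(2l/s+1)$ for rectangles with sides $l\ge s$ follows from the sliding argument in a few lines.
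\end{abstract}

\section{Introduction}

In a geometric graph, the vertices are points of the plane, the edges are segments, and the weight of an edge is its length. Such a graph is \emph{plane} if its edges meet only in common endpoints. A subgraph is a \emph{$t$-spanner} if its shortest-path distances are at most $t$ times those of the whole graph, and the least such $t$ is its \emph{spanning ratio}. See~\cite{NS07} for background.

We work in the constrained setting. Two segments \emph{cross} if they meet in a single point that is interior to both. We are given a finite set $P$ of \emph{vertices} and a set $S$ of pairwise non-crossing segments, the \emph{constraints}, each of which joins two vertices and contains no other vertex. Two points \emph{see} each other if the segment between them crosses no constraint. The \emph{visibility graph} $\Vis(P,S)$ joins all pairs of vertices that see each other.

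Delaunay graphs are the classical plane spanners. For circles and without constraints, Dobkin, Friedman and Supowit~\cite{DFS90} proved the first constant bound. It was lowered to $2.42$ by Keil and Gutwin~\cite{KG92}, to $1.998$ by Xia~\cite{X13}, and to $1.5949$ in a recent computer-assisted preprint of Mo, Cheng and Ding~\cite{MCD26}. Tight bounds are known for several polygons, including equilateral triangles~\cite{C89}, squares~\cite{BGHP15}, rectangles~\cite{RSSW25} and parallelograms~\cite{BCN24}. With constraints, Bose and Keil~\cite{BK06} obtained $2.42$ for circles, and Bose et al.~\cite{BFRV12} obtained $2$ for equilateral triangles.

An arbitrary convex shape $C$ was treated by Bose, Carmi, Collette and Smid~\cite{BCCS10} without constraints, and by Bose, De Carufel and van Renssen~\cite{BCR18} with constraints. Both papers show that the graph is plane and has spanning ratio at most
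\begin{equation}\label{eq:old}
  t_C = 2\kappa_C\cdot\max\left(\frac{3}{\sin(\alpha_C/2)},\,\kappa_C\right)
\end{equation}
if it is a triangulation, and at most $\kappa_C\, t_C$ otherwise. The shape parameters $\alpha_C$ and $\kappa_C$ are recalled in Section~\ref{sec:ratio}. The proof in~\cite{BCR18} establishes the diamond property, a bound on one-sided paths and a bound on visible pairs within a face. To pass from these to arbitrary pairs, it invokes a theorem of Das and Joseph~\cite{DJ89}, as refined by Bose, Lee and Smid~\cite{BLS07}, which has a substantial proof of its own.

Our proof needs neither that theorem, nor the diamond property, nor any information about faces. It gives the bound
\[
  6\cdot\frac{\per(C)}{\omega} \;\le\; 12\,\kappa_C \;\le\; t_C ,
\]
where $\per(C)$ is the perimeter of $C$ and $\omega$ is its width.

The starting point is the \emph{direct path} of~\cite{DFS90,BCCS10}, which is traced by an empty homothet sliding along a segment $pq$. This path is short while it stays on one side of $pq$, but it may change sides too often. Our new step is to use two sliding homothets, one raised and one lowered, and to alternate between them. Every change of sides then shrinks the current homothet by a definite factor, and this limits the total cost of all changes.

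The other ingredients have precedents, although we prove all of them here. Lemmas~\ref{lem:clear} and~\ref{lem:both} play the role of the visibility lemmas of~\cite{BFRV12,BCR18}. Lemma~\ref{lem:slide} is a form of the one-sided path bound: its arc inequality is from~\cite{BCCS10}, and the idea of recursing behind a constraint that is not an edge is from~\cite{BCR18}. Corollary~\ref{cor:cap}(b) is due to Keil and Gutwin~\cite{KG92} for circles. In Section~\ref{sec:rectangles} it replaces the case analysis of half-empty rectangles in~\cite{BCR18}, so that we recover the sharper bound for rectangles as well.

\section{Preliminaries}

Let $C$ be a compact convex set with non-empty interior. A \emph{homothet} is a set $z+\lambda C$ with $\lambda>0$. We use the width $\omega$ in its standard equivalent form: it is the largest number such that $C$ has a chord of length $\omega$ in every direction.

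A \emph{witness} for two vertices $u$ and $v$ is a homothet that has $u$ and $v$ on its boundary and whose interior contains no vertex that sees both. The \emph{constrained generalized Delaunay graph} $G$ joins $u$ and $v$ if they see each other and have a witness. We write $\delta(u,v)$ for their distance in $G$. As in~\cite{BCR18}, a constraint need not be an edge of $G$. Adding the constraints can only shorten paths.

We also adopt the general position assumption of~\cite{BCR18}: the boundary of a homothet contains at most three vertices, and a line parallel to a segment of the boundary of $C$ contains at most two. We use it only to prove planarity.

\subsection{Auxiliary Lemmas}

Let $p$ and $q$ be vertices that see each other, with no other vertex on $pq$. We call their line the \emph{axis}, draw it horizontally, and identify its points with real numbers so that $p<q$. For an interval $I$, we write $|I|$ for its length and $I^\circ$ for the corresponding open interval.

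A \emph{region} is a compact convex set $K$ with non-empty interior that meets the axis in an interval $I\subseteq[p,q]$ of positive length, its \emph{base}. If $pq$ is a constraint, we also require that $K$ lies on one side of the axis. The region is \emph{clear} if no point of $I^\circ$ sees a vertex in $\inter K$. A region contained in a clear region is clear.

\begin{lemma}\label{lem:clear}
Let $K$ be a region with base $I$, and suppose that some $m\in I^\circ$ sees no vertex in $\inter K$.
\begin{enumerate}
\item[(a)] All points of $I^\circ$ see the same subset $R$ of $K$, and the points of $R$ see each other. In particular, $K$ is clear.
\item[(b)] If two vertices $u,v\in R$ both see a vertex $w\in\inter K$, then $uv$ is a constraint whose line strictly separates $w$ from $I^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
A constraint that meets $\inter K$ avoids $I^\circ$. Call it a \emph{wall} if it has no endpoint in $\inter K$, so that it cuts $K$ in two. Let $R$ consist of the points of $K$ that lie on the same closed side of every wall as $m$. Then $R$ is convex and contains $I$, and the walls hide $K\setminus R$ from $I^\circ$.

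For (a), it remains to show that no constraint meets $\inter R$. Otherwise, walk straight from $m$ towards such a point, and let $z$ be the first point after $m$ that lies on a constraint. This constraint is not a wall, so it has an endpoint in $\inter K$. Move $z$ along the constraint towards that endpoint, until the segment $mz$ first contains a vertex. No constraint can enter the moving segment through $m$ or through $z$, so up to this moment none crosses it. Hence $m$ sees a vertex in $\inter K$, a contradiction.

In (b), the vertex $w$ is not in $R$, so it lies strictly beyond some wall. A point of $R$ that sees $w$ must lie on this wall. Hence $u$ and $v$ are its endpoints.
\end{proof}

\begin{lemma}\label{lem:both}
A region with base $[p,q]$ is clear if and only if no vertex in its interior sees both $p$ and $q$.
\end{lemma}
\begin{proof}
If the region is clear, such a vertex contradicts Lemma~\ref{lem:clear}(b) with $uv=pq$. If it is not, some $m\in(p,q)$ sees a vertex $w$ in its interior. Choose $w$ closest to the axis. Lemma~\ref{lem:clear}(a), applied to the triangle $pqw$, shows that $w$ sees $p$ and $q$.
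\end{proof}

\section{The Graph Is a Plane Spanner for Every Convex Shape}

We begin with planarity, which is independent of the bound on the spanning ratio.

\subsection{Planarity}

\begin{lemma}\label{lem:plane}
The graph $G$ is plane.
\end{lemma}
\begin{proof}
A third vertex on an edge would see both endpoints, so all three would lie on a boundary segment of a witness, contrary to general position. It remains to rule out crossing edges $pq$ and $uv$. Let $D$ and $D'$ be their witnesses. The crossing point sees $u$. If $u\in\inter D$, then some triangle in $D$ with base $pq$ has $u$ in its interior and is not clear, which is impossible by Lemma~\ref{lem:both}. By symmetry, none of the four vertices is interior to either witness. We obtain a contradiction by finding a homothet with all four on its boundary.

Assume that $D'$ is at least as large as $D$. If $D\subseteq D'$, then $D'$ is such a homothet. Otherwise, $D'$ arises from $D$ by a translation or by an expansion about a point outside $D$. Call the directed lines or rays along which this map moves points \emph{tracks}. On a track that meets $D$, the chord of $D'$ starts later and ends later than the chord of $D$.

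Since the edges cross, some track contains a point $b\in uv$ followed by a different point $a\in pq$. Sweeping this track away from the crossing point, we may assume that $a$ or $b$ is an endpoint of its edge. Now $a$ is strictly inside the chord of $D'$, and $b$ is strictly inside the chord of $D$. As one of them is a vertex, the track misses the interiors of $D$ and $D'$, so its line supports both. Crossing edges can touch this line only at endpoints. Thus, say, $p$ and $u$ lie on the line and belong to both witnesses, while $q$ and $v$ are off the line.

Let $[m_1-\rho_1,m_1+\rho_1]$ and $[m_2-\rho_2,m_2+\rho_2]$ be the sides of $D$ and $D'$ on this line, where $m_1<m_2$. For $z\in\{q,v\}$, let $\rho_z(m)$ be the least $\rho$ such that the homothet with side $[m-\rho,m+\rho]$ contains $z$. Nested sides give nested homothets, so $\rho_z$ is $1$-Lipschitz. Since
\[
 \rho_q(m_1)=\rho_1\le\rho_v(m_1) \qquad\text{and}\qquad \rho_v(m_2)=\rho_2\le\rho_q(m_2),
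\]
the two functions take a common value $\rho$ at some $m\in[m_1,m_2]$. The corresponding homothet has $q$ and $v$ on its boundary. The Lipschitz property gives $m+\rho\ge m_1+\rho_1$ and $m-\rho\le m_2-\rho_2$, so its side contains $p$ and $u$.
\end{proof}

\subsection{Spanning Ratio}\label{sec:ratio}

Let $p$ and $q$ again be vertices that see each other, with no other vertex on $pq$. Let $E$ be a homothet with $p$ and $q$ on its boundary and $(p,q)$ in its interior. For an interval $I\subseteq[p,q]$, let $E_I$ be the image of $E$ under the scaling and translation that takes $[p,q]$ to $I$. The axis splits $E_I$ into an upper and a lower \emph{cap}, and its boundary into an upper and a lower \emph{arc}. The upper arc has length $c\,|I|$, for a constant $c$. Let $g$ be the convex distance function with
\[
  E_{[m-\rho,\,m+\rho]}=\{z : g(z-m)\le\rho\}.
\]
It satisfies the triangle inequality, so $I\subseteq J$ implies $E_I\subseteq E_J$, and $I\subseteq J^\circ$ implies $E_I\subseteq\inter E_J$.

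For $m\in[p,q]$, let $\rho(m)$ be the minimum of $g(w-m)$ over the vertices $w$ \emph{on or above the axis} that $m$ sees. We call the vertices that attain it the \emph{contacts} of $m$, and we call
\[
  I(m)=[x(m),y(m)]=[m-\rho(m),\,m+\rho(m)]\subseteq[p,q]
\]
the \emph{interval} of $m$. The only contact of $p$ is $p$, and the only contact of $q$ is $q$. For every other $m$, the upper cap of $E_{I(m)}$ is clear by Lemma~\ref{lem:clear}, and the contacts lie on its upper arc.

No interval $I(m')$ lies in $I(m)^\circ$, since a contact of $m'$ would then be interior to the clear upper cap of $E_{I(m)}$. Thus $|\rho(m)-\rho(m')|\le|m-m'|$, which means that
\begin{equation}\label{eq:monotone}
  x(m)\text{ and }y(m)\text{ are continuous and non-decreasing.}
\end{equation}
Visibility is preserved under limits, so the points with a given contact form a closed set.

Finally, we name the positions in which the vertices below the axis do no harm. If $pq$ is not a constraint, $m$ is \emph{safe} when it sees no vertex in $\inter E_{I(m)}$. If $pq$ is a constraint, $m$ is \emph{safe} when $I(m)\ne[p,q]$.

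\begin{lemma}\label{lem:slide}
Suppose that all points of $[m_1,m_2]$ are safe, and put $x=x(m_1)$ and $y=y(m_2)$. For every contact $u_1$ of $m_1$, there is a contact $u_2$ of $m_2$ such that
\[
  |xu_1|+\delta(u_1,u_2)+|u_2y|\le c\,|xy|.
\]
\end{lemma}
\begin{proof}
We use induction on the number of vertices in the closed upper cap of $E$, over all choices of $p$, $q$, $E$ and of the side called upper. For a contact $u$ of $m$, let $\phi(u,m)$ be $c\cdot x(m)$ plus the length of the upper arc of $E_{I(m)}$ from $x(m)$ to $u$. Starting from $(u_1,m_1)$, we alternate the two moves below until we reach a pair $(u_2,m_2)$. This process ends, since no vertex is used twice. We show that each move increases $\phi$ by at least the distance travelled in $G$. This suffices, because $\phi(u_2,m_2)-\phi(u_1,m_1)$ equals $c\,|xy|$ minus the lengths of an arc from $x$ to $u_1$ and an arc from $u_2$ to $y$.

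\textbf{Advancing the point:} Replace $m$ by the last point $m'\le m_2$ that has $u$ as a contact. Consider the curve that follows the upper arc of $E_{I(m')}$ from $x(m')$ to $u$, and then the upper arc of $E_{I(m)}$ from $u$ to $y(m)$. If $\ell$ is its length, then
\[
  \phi(u,m')-\phi(u,m)=\ell-c\cdot\bigl(y(m)-x(m')\bigr).
\]
This is clearly non-negative if $y(m)\le x(m')$. Otherwise, by~\eqref{eq:monotone}, $J=[x(m'),y(m)]$ lies in both intervals, so the curve avoids $\inter E_J$. The nearest-point projection onto the upper cap of $E_J$ does not increase length, and it maps the curve onto the upper arc of $E_J$. Hence $\ell\ge c\,|J|$, as required.

\textbf{Advancing the vertex:} Now let $m<m_2$ be the last point of $[m_1,m_2]$ with contact $u$, and write $I=I(m)$. Some other contact $u'$ of $m$ is also a contact of points $m'>m$ arbitrarily close to $m$. Fix such an $m'\in I^\circ$ with $m'\le m_2$. We replace $u$ by $u'$.

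First, $u'$ comes after $u$ on the upper arc of $E_I$. Otherwise, the segments $mu$ and $m'u'$ would intersect, and the triangle inequality at their common point would give
\[
  g(u-m')+g(u'-m)\le g(u-m)+g(u'-m'),
\]
that is, $g(u-m')\le\rho(m')$. Since $m'$ sees $u$ by Lemma~\ref{lem:clear}(a), $u$ would be a contact of $m'$, contrary to the choice of $m$. So $\phi$ increases by the length of the arc from $u$ to $u'$, and we need to show that $\delta(u,u')$ is at most this length.

By Lemma~\ref{lem:clear}(a), $u$ and $u'$ see each other, so we are done if $E_I$ is a witness for them. Otherwise, some vertex $w\in\inter E_I$ sees both. If $pq$ is not a constraint, we apply Lemma~\ref{lem:clear}(b) to $E_I$. If $pq$ is a constraint, then by safety $u$ or $u'$ is strictly above the axis, hence so is $w$, and we apply Lemma~\ref{lem:clear}(b) to the upper cap. In both cases, $uu'$ is a constraint that strictly separates $w$ from $I^\circ$.

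Now take $u$, $u'$ and $E_I$ in place of $p$, $q$ and $E$, with the side of $w$ as the upper side. The new upper cap is not clear, by Lemma~\ref{lem:both}, so all points of $uu'$ are safe. It lies in the upper cap of $E$ and misses $p$ or $q$, so it contains fewer vertices. The induction hypothesis, applied to the whole segment $uu'$, bounds $\delta(u,u')$ by the length of the arc from $u$ to $u'$.
\end{proof}

\begin{corollary}\label{cor:cap}
\begin{enumerate}
\item[(a)] If $pq$ is a constraint, then $\delta(p,q)\le\per(E)$.
\item[(b)] If the lower cap of $E$ is clear, then $\delta(p,q)$ is at most the length of the upper arc of $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
If both caps are clear, then $pq$ is an edge by Lemma~\ref{lem:both}. Otherwise, we may assume that the upper cap is not clear. In both (a) and (b), every point is then safe, and Lemma~\ref{lem:slide} applies with $m_1=p$ and $m_2=q$.
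\end{proof}

Note that every edge used in these two proofs has a witness contained in $E$. We now come to the main step, in which we alternate between the two sides of $pq$.

\begin{lemma}\label{lem:alternate}
Let $C$ be strictly convex, and let $L$ be the perimeter of a homothet whose longest chord parallel to $pq$ has length $2|pq|$. Then $G$ contains a path from $p$ to $q$ of length at most $3L$, all of whose edges have witnesses of perimeter at most $L$.
\end{lemma}
\begin{proof}
This homothet has two horizontal chords of length $|pq|$, a \emph{low} one and a \emph{high} one. Let $E$ be its translate whose low chord is $pq$, and let $F$ be its translate whose high chord is $pq$. Let $d$, $h$ and $d'$ be the vertical distances from the bottom of $E$ to the low chord, from the low chord to the high chord, and from the high chord to the top. The length of a horizontal chord is a concave function of its height. So the low chord is at least as far from the longest chord as from the bottom, and similarly for the high chord and the top. Hence $d+d'\le h$. Put
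\[
  \mu=\frac{d}{d+h}\qquad\text{and}\qquad\mu'=\frac{d'}{d'+h}.
\]
As $t/(t+h)$ is concave and increasing in $t$, we have $\mu+\mu'\le 2/3$, and so $\mu\mu'\le 1/9$.

By Corollary~\ref{cor:cap}(a), we may assume that $pq$ is not a constraint. We build the path in phases. Odd phases use intervals, contacts and safety as defined for $E$. Even phases use the same notions for $F$, with above and below exchanged. Phase $i$ starts at a safe point with interval $[a_i,b_i]$ and a contact $u_i$, and phase~1 starts at $p$. We describe an odd phase; even phases are symmetric.

\textbf{Sliding:} The unsafe points form an open set: if $m$ sees a vertex in $\inter E_{I(m)}$, then $E_{I(m')}$ is not clear for any $m'$ near $m$. So we can move to the right through safe points up to a last point $m$. Let $I=[x_i,y_i]$ be its interval, and put $J_i=[a_i,y_i]\supseteq I$. Lemma~\ref{lem:slide} gives a contact $u_i'$ of $m$ with
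\begin{equation}\label{eq:slide}
  |a_iu_i|+\delta(u_i,u_i')+|u_i'y_i|\le c\,|J_i|.
\end{equation}
If $u_i'=q$, we stop. Otherwise, $m<q$ and there are unsafe points arbitrarily close to $m$. Passing to the limit, $m$ sees a vertex $v$ that lies strictly below the axis on the boundary of the clear region $E_I$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
  \draw (-3.6,0) -- (3.6,0);
  \draw (0,1) circle (2);
  \draw[fill=gray!25] (0.601,-0.289) circle (0.578);
  \draw[dashed] (-1.732,2) -- (1.732,2);
  \draw[dotted] (-1.732,2) -- (0.845,-0.813) -- (1.732,2);
  \draw[very thick] (0.101,0) -- (1.101,0);
  \draw[thick] (0.684,2.879) -- (0.845,-0.813);
  \fill (-3.6,0) circle (1.6pt) node[left] {$p$};
  \fill (3.6,0) circle (1.6pt) node[right] {$q$};
  \fill (0.684,2.879) circle (1.6pt) node[above right] {$u_i'$};
  \fill (0.845,-0.813) circle (1.6pt) node[below right] {$v=u_{i+1}$};
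  \node[below left] at (-1.732,0) {$x_i$};
  \node[below right] at (1.732,0) {$y_i$};
  \node at (-2.4,1.4) {$E_I$};
  \node at (0.44,-0.4) {$F_{I'}$};
\end{tikzpicture}
\caption{Changing sides (schematic). Shrinking $E_I$ towards $v$ brings its high chord (dashed) down to an interval $I'$ of the axis (thick).}
\label{fig:switch}
\end{figure}

\textbf{Changing sides:} Shrink $E_I$ towards $v$ until its high chord lies on the axis (see Figure~\ref{fig:switch}). The result has the form $F_{I'}$. The depth of $v$ is at most $d/h$ times the height of the high chord of $E_I$, so $|I'|\le\mu\,|I|$. By strict convexity, $I'\subseteq I^\circ$. The region $F_{I'}\subseteq E_I$ is clear, and the midpoint of $I'$ sees $v$ by Lemma~\ref{lem:clear}(a). With respect to $F$, this midpoint is therefore safe, and it has interval $I'$ and contact $v$. The next phase starts there, with $[a_{i+1},b_{i+1}]=I'$ and $u_{i+1}=v$. We record that
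\begin{equation}\label{eq:shrink}
  a_i\le x_i<a_{i+1}\qquad\text{and}\qquad b_{i+1}-a_{i+1}\le\mu_i\,|J_i|,
\end{equation}
where $\mu_i=\mu$ for odd $i$ and $\mu_i=\mu'$ for even $i$.

\textbf{The cost of a phase:} Put $k=L/|pq|$, so that $c+1\le k$. We claim that
\begin{equation}\label{eq:phase}
  |a_iu_i|+\delta(u_i,u_{i+1})\le k\,|J_i|+|a_{i+1}u_{i+1}|.
\end{equation}
If $u_i'v$ is not a constraint, then it is an edge with witness $E_I$, by Lemma~\ref{lem:clear}. Its length is at most $|u_i'y_i|+|J_i|+|a_{i+1}v|$, and adding~\eqref{eq:slide} gives~\eqref{eq:phase}. If $u_i'v$ is a constraint, then it does not cross $pq$, so $u_i'=p$. By~\eqref{eq:shrink}, this happens only for $i=1$, where $a_1=u_1=p$. In that case Corollary~\ref{cor:cap}(a) gives $\delta(p,v)\le\per(E_I)\le k\,|J_1|$, and again~\eqref{eq:phase} holds. For a final phase, \eqref{eq:slide} gives~\eqref{eq:phase} with $a_{i+1}=u_{i+1}=q$.

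\textbf{Summing over the phases:} Phases $i-1$ and $i+1$ use the same homothet, and $x_{i-1}<a_{i+1}$ by~\eqref{eq:shrink}. Hence $y_{i-1}\le b_{i+1}$ by~\eqref{eq:monotone}. This bounds the overlap of $J_{i-1}$ and $J_{i+1}$:
\[
  y_{i-1}-a_{i+1}\le b_{i+1}-a_{i+1}\le\mu_i\,|J_i|.
\]
After any number of phases, let $A$ and $B$ be the sums of $|J_i|$ over the odd and the even phases. Summing the last inequality over even $i$ and over odd $i$ gives
\[
  A\le|pq|+\mu'B\qquad\text{and}\qquad B\le|pq|+\mu A.
\]
Therefore
\[
  A+B\le\frac{2+\mu+\mu'}{1-\mu\mu'}\,|pq|\le\frac{8/3}{8/9}\,|pq|=3\,|pq|.
\]
At each change of sides, the current homothet contains two vertices, so $|J_i|$ is at least a fixed positive constant. Thus there are finitely many phases. Summing~\eqref{eq:phase} over them yields a path of length at most $k\,(A+B)\le 3L$. All witnesses we used lie in $E$ or in $F$.
\end{proof}

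It remains to remove strict convexity and to compare our constant with~\eqref{eq:old}. A chord of $C$ splits the boundary into two arcs, and each arc contains the apex of an isosceles triangle on that chord. The parameter $\alpha_C$ is the minimum, over all chords, of the larger of the two base angles. For an interior point $O$, consider the largest ratio between an arc and its chord, over all chords through $O$. The parameter $\kappa_C\ge1$ is the minimum of this ratio over $O$.

\begin{theorem}\label{thm:main}
For every convex shape $C$, the constrained generalized Delaunay graph is a plane $t$-spanner of $\Vis(P,S)$ for
\[
  t=6\cdot\frac{\per(C)}{\omega}\;\le\;12\,\kappa_C\;\le\;2\kappa_C\cdot\max\left(\frac{3}{\sin(\alpha_C/2)},\,\kappa_C\right).
\]
\end{theorem}
\begin{proof}
Planarity is Lemma~\ref{lem:plane}. For the spanning ratio, it suffices to show that $\delta(p,q)\le t\,|pq|$ for visibility edges $pq$ that contain no other vertex. If $C$ is strictly convex, this follows from Lemma~\ref{lem:alternate}, since $L\le 2|pq|\per(C)/\omega$.

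In general, apply that lemma to strictly convex shapes that converge to $C$. Their perimeters and widths converge as well. There are finitely many simple paths and the witnesses are bounded, so along a subsequence the path is fixed and the witness of each of its edges converges to a homothet of $C$. A vertex interior to the limit is eventually interior to the converging witnesses, so the limit is a witness too. Thus the path lies in $G$, and its length is at most $t\,|pq|$.

For the comparison, every interior point lies on a chord of length at most $\omega$, so $\per(C)\le 2\kappa_C\,\omega$. On a longest chord of $C$, the legs of both isosceles triangles are no longer than the base. Hence $\alpha_C\le\pi/3$ and $3/\sin(\alpha_C/2)\ge 6$.
\end{proof}

Since $\kappa_C\ge1$, this implies both cases of the theorem of~\cite{BCR18}. For circles, the general bound drops from $24.63$ to $6\pi\approx18.85$. Proofs written for one particular shape give much smaller constants.

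\section{The Case of Empty Rectangles}\label{sec:rectangles}

For rectangles, Corollary~\ref{cor:cap} alone gives the bound of~\cite{BCR18}. The induction on the $L_1$-distance below is adapted from that paper.

\begin{theorem}
If $C$ is a rectangle with sides $l\ge s$, then $G$ has spanning ratio at most $\sqrt{2}\,(2l/s+1)$.
\end{theorem}
\begin{proof}
Choose coordinates parallel to the sides of $C$. As $\|p-q\|_1\le\sqrt2\,|pq|$, it suffices to show that $\delta(p,q)\le(2l/s+1)\,\|p-q\|_1$ for all vertices $p$ and $q$ that see each other. We use induction on the rank of $\|p-q\|_1$. If a third vertex in the bounding box of $p$ and $q$ sees both, it splits their $L_1$-distance exactly, and we are done.

Otherwise, let $E$ be a smallest homothet that contains the box. By symmetry, we may assume that $E$ and the box have the same horizontal extent $\Delta$, that $p$ is the lower left corner of both, and hence that $q$ is on the right side of $E$. If $q$ is higher than $p$, the cap of $E$ below $pq$ lies in the box, so it is clear by Lemma~\ref{lem:both}. If $pq$ is horizontal, we lower $E$ so slightly that this cap has no vertex in its interior. By Corollary~\ref{cor:cap}(b), $\delta(p,q)$ is at most the length of the top side of $E$ plus twice its height, which is at most $(2l/s+1)\,\Delta$.
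\end{proof}

\section{Conclusion}

Alternating between two direct paths is enough to show that every constrained generalized Delaunay graph is a spanner, with a bound that involves only the perimeter and width of the shape. The lower bound for rectangles in~\cite{BCR18} exceeds $2l/s$, while $\per(C)/\omega=2l/s+2$ for a rectangle. So the factor $6$ in Theorem~\ref{thm:main} cannot be replaced by a constant smaller than $1$. We leave its best value open.

\begin{thebibliography}{99}

\bibitem{BGHP15}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and L.~Perkovi\'c.
Tight stretch factors for $L_1$- and $L_\infty$-Delaunay triangulations.
\emph{Computational Geometry}, 48(3):237--250, 2015.

\bibitem{BCCS10}
P.~Bose, P.~Carmi, S.~Collette, and M.~Smid.
On the stretch factor of convex Delaunay graphs.
\emph{Journal of Computational Geometry}, 1(1):41--56, 2010. arXiv:0804.1041.

\bibitem{BCN24}
P.~Bose, J.-L.~De Carufel, and S.~Njoo.
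The exact spanning ratio of the parallelogram Delaunay graph.
arXiv:2312.14305.

\bibitem{BCR18}
P.~Bose, J.-L.~De Carufel, and A.~van Renssen.
Constrained generalized Delaunay graphs are plane spanners.
\emph{Computational Geometry}, 74:50--65, 2018. arXiv:1602.07365.

\bibitem{BFRV12}
P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot.
On plane constrained bounded-degree spanners.
In \emph{LATIN 2012: Theoretical Informatics}. Springer, 2012.

\bibitem{BK06}
P.~Bose and J.~M. Keil.
On the stretch factor of the constrained Delaunay triangulation.
In \emph{International Symposium on Voronoi Diagrams in Science and Engineering}, 2006.

\bibitem{BLS07}
P.~Bose, A.~Lee, and M.~Smid.
On generalized diamond spanners.
In \emph{WADS 2007}, LNCS 4619, pages 325--336. Springer, 2007.

\bibitem{C89}
L.~P. Chew.
There are planar graphs almost as good as the complete graph.
\emph{Journal of Computer and System Sciences}, 39(2):205--219, 1989.

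\bibitem{DJ89}
G.~Das and D.~Joseph.
Which triangulations approximate the complete graph?
In \emph{Optimal Algorithms}, LNCS 401, pages 168--192. Springer, 1989.

\bibitem{DFS90}
D.~P. Dobkin, S.~J. Friedman, and K.~J. Supowit.
Delaunay graphs are almost as good as complete graphs.
\emph{Discrete \& Computational Geometry}, 5:399--407, 1990.

\bibitem{KG92}
J.~M. Keil and C.~A. Gutwin.
Classes of graphs which approximate the complete Euclidean graph.
\emph{Discrete \& Computational Geometry}, 7:13--28, 1992.

\bibitem{MCD26}
G.~Mo, K.~Cheng, and H.~Ding.
The stretch factor of planar Delaunay triangulations is nearly determined.
arXiv:2609.07979, 2026.

\bibitem{NS07}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}.
Cambridge University Press, 2007.

\bibitem{RSSW25}
A.~van Renssen, Y.~Sha, Y.~Sun, and S.~Wong.
The tight spanning ratio of the rectangle Delaunay triangulation.
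\emph{Algorithmica}, 87(7):1060--1080, 2025.

\bibitem{X13}
G.~Xia.
The stretch factor of the Delaunay triangulation is less than 1.998.
\emph{SIAM Journal on Computing}, 42(4):1620--1659, 2013.

\end{thebibliography}

\end{document}
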